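\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ncrk}{ncrk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Comparison Inequalities for Matrix Series\\
and the Cotype Constants of Schatten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal constant in the comparison form of the
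noncommutative Khintchine inequality for $0<p<1$. For all matrices
$C_k$ and every orthonormal system $(x_k)$, commutative or not,
\[
 \Big\|\sum_kC_k\otimes x_k\Big\|_p
 \leq2^{1/p-1/2}\Big\|\sum_k\eps_kC_k\Big\|_p ,
\]
where the $\eps_k$ are independent random signs. The constant is
Haagerup's scalar constant. It follows that the cotype $2$ constant
of the Schatten class $S_p$ is exactly $2^{1/p-1/2}$ in this range.
For complex Gaussian series we prove a sharp inequality for
logarithmic determinants, which gives the same constant for all
$0<p<2$. We also show that the best constant in the column--row
inequality of Pisier and Ricard lies between $2^{1/p-1/2}$ and
$2^{1/p}p^{-1/2}$.
\end{abstract}

\section*{Introduction}
Let $(\eps_k)$ be independent Rademacher variables. For $0<p<2$,
Khintchine's inequality bounds the $\ell_2$ norm of a scalar sequence
by the $L_p$ (quasi-)norm of its Rademacher sum. The best constant was
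found by Szarek~\cite{Szarek} for $p=1$ and by Haagerup~\cite{Haagerup}
in general. For $0<p\leq p_0=1.847\ldots$, the sharp inequality is
\begin{equation}\label{eq:scalar}\tag{K}
 \Big(\sum_k|c_k|^2\Big)^{1/2}
 \leq2^{1/p-1/2}\Big(\E\Big|\sum_k\eps_kc_k\Big|^p\Big)^{1/p}.
\end{equation}
This paper concerns the best constants when the coefficients are
matrices and $p<1$.

With matrix coefficients, the $\ell_2$ norm is replaced by the
column--row quasi-norm $\|\cdot\|_{CR_p}$ of Section~\ref{sec:CR}.

\begin{theorem}[\cite{LP,LPP,PR}]\label{thm:known}
For each $0<p<2$ there is a least constant $A_p<\infty$ such that,
for all $d,n\geq1$ and $C_1,\ldots,C_n\in M_d(\C)$,
\begin{equation}\label{eq:NCK}\tag{CR}
 \|(C_k)\|_{CR_p}\leq A_p
 \Big(\E\tr\Big|\sum_k\eps_kC_k\Big|^p\Big)^{1/p}.
\end{equation}
\end{theorem}

The cases $p>1$ and $p=1$ are due to Lust-Piquard~\cite{LP} and to
Lust-Piquard and Pisier~\cite{LPP}. Duality is unavailable for $p<1$,
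and this case was settled much later by Pisier and Ricard~\cite{PR},
who completed an extrapolation scheme of Pisier~\cite{Pisier}.
Another proof was given by Cadilhac~\cite{Cadilhac}. At $p=1$ the best
constants are known. Haagerup and Musat~\cite{HM} obtained the value
$\sqrt2$ for complex Gaussian and Steinhaus variables, and Chuah, Liu
and Mei~\cite{CLM} obtained the same value for Rademacher and real
Gaussian variables. To our knowledge, no optimal constant in a lower
Khintchine inequality with matrix coefficients has been determined for
any $p<1$.

Theorem~\ref{thm:known} can also be expressed by saying that a
Rademacher series dominates every orthonormal series with the same
coefficients. For a sequence $\xi=(\xi_k)$ of random variables, let
$K_p(\xi)$ be the least constant such that
\begin{equation}\label{eq:comparison}\tag{CK}
 \Big\|\sum_kC_k\otimes x_k\Big\|_p
 \leq K_p(\xi)\Big\|\sum_k\xi_kC_k\Big\|_p
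\end{equation}
for all finite families of matrices $(C_k)$ and all orthonormal
systems $(x_k)$ in a tracial noncommutative probability space.
For $\xi=\eps$ and scalar coefficients, \eqref{eq:comparison} is
precisely Khintchine's inequality. For matrix coefficients and
$p\leq1$ it is equivalent to \eqref{eq:NCK} up to constants depending
on $p$; see \eqref{eq:easy} and Theorem~\ref{thm:CR}. Our main result,
Theorem~\ref{thm:main}, solves the best constant problem for this form
of the inequality:
\[
 K_p(\eps)=2^{1/p-1/2}\qquad(0<p\leq1).
\]
Thus matrix coefficients do not increase Haagerup's constant. The
same value is optimal for Steinhaus variables and for real Gaussian
variables. The endpoint $p=1$ follows from \cite{HM,CLM}.

Taking disjointly supported $x_k$ in \eqref{eq:comparison} gives a
cotype inequality. The Schatten class $S_p$ has cotype $2$ by results
of Tomczak-Jaegermann~\cite{TJ} for $1\leq p\leq2$ and of Xu~\cite{Xu}
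for $p<1$. Corollary~\ref{cor:cotype} shows that its cotype $2$
constant is $2^{1/p-1/2}$ for $0<p\leq1$, and determines this constant
within a factor $1.044$ for $1<p<2$. In the limit $p\to0$, we find that
the expected rank of $\sum_k\eps_kC_k$ is at least half the
noncommutative rank of $(C_k)$. Over $\C$, this strengthens a theorem
of Fortin and Reutenauer~\cite{FR}.

For complex Gaussian variables $\gamma_k$ a finer statement holds.
If $X=\sum_kC_k\otimes x_k$ and $G=\sum_k\gamma_kC_k$, then
Theorem~\ref{thm:gauss} gives
\[
 \Tr\log(1+2\lambda X^*X)\leq2\,\E\log\det(1+\lambda G^*G)
 \qquad(\lambda>0).
\]
This is sharp for every $\lambda$, and it implies
$K_p(\gamma)=2^{1/p-1/2}$ for all $0<p<2$. The identity used in its
proof also gives a short proof of the Pisier--Ricard theorem, with
\[
 2^{1/p-1/2}\leq A_p\leq\sqrt{2/p}\cdot2^{1/p-1/2}
 \qquad(0<p\leq1);
\]
see Theorem~\ref{thm:CR}. We do not determine the exact value of $A_p$
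for $p<1$, nor that of $K_p(\eps)$ for $1<p<2$. These questions are
stated in Section~\ref{sec:questions}.

For scalars, the case $p<1$ of \eqref{eq:scalar} follows from the case
$p=1$ by H\"older's inequality. This argument fails for matrices, whose
singular values may lie on many different scales. We separate the
scales by letting the coefficients decay along an operator scaling
flow. Up to normalization, this is the flow introduced by Kwok, Lau,
Lee and Ramachandran~\cite{KLLR} as a continuous version of Gurvits'
algorithm~\cite{Gurvits}. The energy of the coefficients along the flow
bounds every orthonormal series from above, by Jensen's inequality.
It bounds the Rademacher series from below, by a trace inequality
that we prove with exchangeable pairs in the manner of Mackey, Jordan,
Chen, Farrell and Tropp~\cite{MJCFT}. The basic scalar case of that
trace inequality is $\E|F|^3\leq2\,\E|F|^2\,\E|F|$, on which Tang and
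Tkocz~\cite{TT} have recently based a proof of Szarek's theorem.

\section{Preliminaries}
\subsection{Matrix series}
Throughout, $\tr$ is the unnormalized trace on $M_d(\C)$, and
$(\mathcal M,\tau)$ is a von Neumann algebra with a normal faithful
tracial state. We put $\Tr=\tr\otimes\tau$ and
$\|X\|_p=(\Tr|X|^p)^{1/p}$, and identify a matrix $A$ with $A\otimes1$.
For a random matrix $F$ this means $\|F\|_p^p=\E\tr|F|^p$.
The Schatten quasi-norm of a single matrix is written $\|A\|_{S_p}$.

We consider four sequences of independent random variables: Rademacher
variables $\eps_k$, Steinhaus variables (uniform on the unit circle),
standard real Gaussians, and standard complex Gaussians $\gamma_k$,
with $\E|\gamma_k|^2=1$.

A family $(x_k)\subset L_2(\mathcal M)$ is orthonormal if
$\tau(x_j^*x_k)=\delta_{jk}$. For $C=(C_1,\ldots,C_n)\in M_d(\C)^n$, set
\[
 R=\sum_kC_kC_k^*,\qquad S=\sum_kC_k^*C_k.
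\]
If $X=\sum_kC_k\otimes x_k$ with $(x_k)$ orthonormal, then
$\operatorname{id}\otimes\tau$ maps $XX^*$ to $R$ and $X^*X$ to $S$.

\begin{lemma}\label{lem:Jensen}
Let $(x_k)\subset\mathcal M$ be orthonormal and
$X=\sum_kC_k\otimes x_k$. If $\phi,\psi$ are nonnegative continuous
functions on $[0,\infty)$ and $\phi$ is concave, then
\[
 \Tr\big(\psi(R)\phi(XX^*)\big)\leq\tr\big(\psi(R)\phi(R)\big),\qquad
 \Tr\big(\psi(S)\phi(X^*X)\big)\leq\tr\big(\psi(S)\phi(S)\big).
\]
\end{lemma}

\begin{proof}
Let $v$ be a unit eigenvector of $R$ with eigenvalue $h$, and let
$\omega$ be the tensor product of its vector state with $\tau$.
Then $\omega(XX^*)=h$, so $\omega(\phi(XX^*))\leq\phi(h)$ by the scalar
Jensen inequality. Multiply by $\psi(h)$ and sum over an orthonormal
eigenbasis. The second inequality is the first one for $X^*$.
\end{proof}

\subsection{The column--row quasi-norm}\label{sec:CR}
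For $0<p<2$, define
\[
 \|C\|_{CR_p}=\inf_{C_k=Y_k+Z_k}
 \bigg\{\Big\|\Big(\sum_kY_k^*Y_k\Big)^{1/2}\Big\|_{S_p}
      +\Big\|\Big(\sum_kZ_kZ_k^*\Big)^{1/2}\Big\|_{S_p}\bigg\}.
\]
Suppose $p\leq1$. Apply Lemma~\ref{lem:Jensen} with $\phi(x)=x^{p/2}$
and $\psi=1$ to each part of a decomposition. The $p$-triangle
inequality then gives the standard estimate
\begin{equation}\label{eq:easy}
 \Big\|\sum_kC_k\otimes x_k\Big\|_p\leq2^{1/p-1}\|C\|_{CR_p}
\end{equation}
for orthonormal $(x_k)$. Boundedness of the $x_k$ plays no role in
this argument.

\subsection{Integral formulas}
For $0<p<2$, put
\[
 c_p=\frac{\sin(\pi p/2)}{\pi},\qquad
 d\mu_p(\lambda)=\frac p2\,c_p\,\lambda^{-1-p/2}\,d\lambda,\qquad
 w_u(x)=\frac{x}{1+ux}\quad(u,x\geq0).
\]
Thus $\mu_p((t,\infty))=c_pt^{-p/2}$. Euler's beta integral and
Tonelli's theorem give
\begin{equation}\label{eq:powers}
 x^{p/2}=c_p\int_0^\infty w_u(x)\,u^{-p/2}\,du
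        =\int_0^\infty\log(1+\lambda x)\,d\mu_p(\lambda)
 \qquad(x\geq0).
\end{equation}

\subsection{The operator scaling flow}
Given $C\in M_d(\C)^n$, let $C(t)$ solve
\begin{equation}\label{eq:flow}
 C_k'(t)=-\tfrac12\big(R_tC_k(t)+C_k(t)S_t\big),\qquad C(0)=C,
\end{equation}
where $R_t$ and $S_t$ are the matrices $R$ and $S$ of the family $C(t)$.
The \emph{energy}
\[
 e(t)=\sum_k\|C_k(t)\|_{S_2}^2=\tr R_t=\tr S_t
\]
satisfies $e'(t)=-\tr R_t^2-\tr S_t^2\leq0$. The solution of this
polynomial differential equation therefore stays bounded and exists
for all $t\geq0$. For $0<p<2$, define
\begin{equation}\label{eq:Psi}
 \Psi_p(C)=c_p\int_0^\infty e(t)\,t^{-p/2}\,dt
 =\int_0^\infty\Big(\int_0^\lambda e(t)\,dt\Big)d\mu_p(\lambda).
\end{equation}

\begin{remark}\label{rem:isometry}
Let $V:\C^n\to\C^m$ be a linear isometry, and put
$(VC)_j=\sum_kV_{jk}C_k$. The families $C$ and $VC$ have the same
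matrices $R$ and $S$. Hence $VC(t)$ solves \eqref{eq:flow} with initial
value $VC$, and $\Psi_p(VC)=\Psi_p(C)$.
\end{remark}

\section{The comparison inequality for Rademacher series}

\begin{theorem}\label{thm:main}
Let $C_1,\ldots,C_n\in M_d(\C)$, and let
$x_1,\ldots,x_n\in L_2(\mathcal M)$ be orthonormal. For $0<p\leq1$,
\begin{equation}\label{eq:main}
 \Big\|\sum_{k=1}^nC_k\otimes x_k\Big\|_p
 \leq2^{1/p-1/2}\Big\|\sum_{k=1}^n\eps_kC_k\Big\|_p,
\end{equation}
and the constant is optimal. For $1<p<2$, the inequality holds with
the constant $(p+1)^{1/p-1/2}$. All these assertions remain true for
Steinhaus variables and for real Gaussian variables in place of
$(\eps_k)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
We compare both sides of \eqref{eq:main} with $\Psi_p(C)$. The two
comparisons come from one identity, used with different values of a
parameter $\theta$. The identity does not require orthonormality.

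\begin{lemma}\label{lem:identity}
Let $x_1,\ldots,x_n\in\mathcal M$ and $X_t=\sum_kC_k(t)\otimes x_k$.
For $\theta,\lambda>0$,
\begin{equation}\label{eq:identity}
\begin{split}
 \Tr\log(1+\theta\lambda X_0^*X_0)
 =\int_0^\lambda\Tr\Big[&\theta\,w_u(X_t^*X_t)+uR_t\,w_u(X_tX_t^*)\\
 &+uS_t\,w_u(X_t^*X_t)\Big]\,dt,
\end{split}
\end{equation}
where $u=\theta(\lambda-t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, $X_t'=-\frac12(R_tX_t+X_tS_t)$. Thus
$Y_t=X_t^*X_t$ satisfies
\[
 Y_t'=-X_t^*R_tX_t-\tfrac12(S_tY_t+Y_tS_t).
\]
Put $\Phi(t)=\Tr\log(1+uY_t)$. Then
\[
 -\Phi'(t)=\Tr\big[(1+uY_t)^{-1}(\theta Y_t-uY_t')\big].
\]
Since $X_t(1+uY_t)^{-1}X_t^*=w_u(X_tX_t^*)$, cyclicity of the trace
shows that this is the integrand in \eqref{eq:identity}.
Integrate over $[0,\lambda]$ and use $\Phi(\lambda)=0$.
\end{proof}

\begin{proposition}[Upper bound for orthonormal series]\label{prop:upper}
Let $(x_k)\subset L_2(\mathcal M)$ be orthonormal and
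$X=\sum_kC_k\otimes x_k$. Then
\begin{equation}\label{eq:upper-log}
 \Tr\log(1+2\lambda X^*X)\leq2\int_0^\lambda e(t)\,dt
 \qquad(\lambda>0).
\end{equation}
Consequently, $\|X\|_p^p\leq2^{1-p/2}\Psi_p(C)$ for $0<p<2$.
\end{proposition}

\begin{proof}
Assume first that the $x_k$ are bounded, and take $\theta=2$ in
Lemma~\ref{lem:identity}. Since $\Tr w_u(X_t^*X_t)=\Tr w_u(X_tX_t^*)$,
the integrand equals
\[
 \Tr\big[(1+uR_t)\,w_u(X_tX_t^*)\big]
 +\Tr\big[(1+uS_t)\,w_u(X_t^*X_t)\big].
\]
The function $w_u$ is concave and $(1+ux)w_u(x)=x$. By
Lemma~\ref{lem:Jensen}, the last expression is at most
$\tr R_t+\tr S_t=2e(t)$. This gives \eqref{eq:upper-log}.

In general, approximate each $x_k$ in $L_2$ by elements of $\mathcal M$
and apply the Gram--Schmidt procedure. This produces bounded
orthonormal families converging to $(x_k)$ in $L_2$. The corresponding
series converge to $X$ in measure. Generalized singular numbers are
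lower semicontinuous under convergence in measure
\cite[Lemma~3.4]{FK}, so \eqref{eq:upper-log} passes to the limit by
Fatou's lemma.

Finally, integrate \eqref{eq:upper-log} against $\mu_p$.
By \eqref{eq:powers} and \eqref{eq:Psi}, the result is
$2^{p/2}\|X\|_p^p\leq2\Psi_p(C)$.
\end{proof}

The next lemma is the only step that uses the distribution of the
signs. For real scalar coefficients, $q=1$ and $\kappa(x)=\sqrt x$, it
is the inequality of Tang and Tkocz~\cite[Lemma~1]{TT}.

\begin{lemma}\label{lem:flip}
Let $q\geq1$. Let $\kappa:[0,\infty)\to[0,\infty)$ be such that
$\kappa(0)=0$ and $\kappa(x)x^{-q/2}$ is nonincreasing on $(0,\infty)$.
Then $F=\sum_k\eps_kC_k$ satisfies
\begin{equation}\label{eq:flip}
 \E\tr\big[F^*F\,\kappa(F^*F)\big]
 \leq\frac{q+1}2\,\E\tr\big[R\,\kappa(FF^*)+S\,\kappa(F^*F)\big].
\end{equation}
\end{lemma}

\begin{proof}
For real $a$, put $f(a)=\kappa(a^2)$ and $h(a)=af(a)$. We claim that
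\begin{equation}\label{eq:divided}
 \frac{h(a)-h(b)}{a-b}\leq\frac{q+1}2\big(f(a)+f(b)\big)
 \qquad(a\neq b).
\end{equation}
If $ab\leq0$, the left side is a convex combination of $f(a)$ and
$f(b)$, and the claim holds because $q\geq1$. Otherwise, by symmetry,
we may assume $0<b<a$. Then $f(b)\geq(b/a)^qf(a)$. Replacing $f(b)$ by
this lower bound increases the left side of \eqref{eq:divided} and
decreases the right side. It therefore suffices to check that
\[
 \frac{a^{q+1}-b^{q+1}}{a-b}=\frac{q+1}{a-b}\int_b^as^q\,ds
 \leq\frac{q+1}2(a^q+b^q),
\]
which follows from the convexity of $s^q$.

Let $H,H'$ be self-adjoint matrices with orthonormal eigenbases
$(v_i)$, $(v_j')$ and eigenvalues $(a_i)$, $(b_j)$. Multiply
\eqref{eq:divided} for $(a_i,b_j)$ by
$(a_i-b_j)^2|\langle v_i,v_j'\rangle|^2
=|\langle v_i,(H-H')v_j'\rangle|^2$
and sum over the pairs with $a_i\neq b_j$. We obtain
\begin{equation}\label{eq:mean-value}
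 \tr\big[(H-H')(h(H)-h(H'))\big]
 \leq\frac{q+1}2\tr\big[(H-H')^2(f(H)+f(H'))\big].
\end{equation}

Now set
\[
 D_k=\begin{pmatrix}0&C_k\\C_k^*&0\end{pmatrix},\qquad
 H=\sum_k\eps_kD_k,\qquad H_k=H-2\eps_kD_k.
\]
Reversing the $k$th sign preserves the probability measure and
interchanges $H$ and $H_k$. Hence
$\E[\eps_kh(H_k)]=-\E[\eps_kh(H)]$ and $\E f(H_k)=\E f(H)$.
Using \eqref{eq:mean-value}, we get
\begin{align*}
 \E\tr[Hh(H)]
 &=\frac14\sum_k\E\tr\big[(H-H_k)(h(H)-h(H_k))\big]\\
 &\leq(q+1)\sum_k\E\tr\big[D_k^2f(H)\big].
\end{align*}
Here $H^2=\operatorname{diag}(FF^*,F^*F)$ and
$\sum_kD_k^2=\operatorname{diag}(R,S)$. In particular, the left side
equals $2\,\E\tr[F^*F\kappa(F^*F)]$, and \eqref{eq:flip} follows.
\end{proof}

The functions $uw_u$ in Lemma~\ref{lem:identity} do not satisfy the
hypothesis of Lemma~\ref{lem:flip} for any $q<2$. Their averages
against $\mu_p$ do. We therefore integrate in $\lambda$ first and apply
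Lemma~\ref{lem:flip} afterwards, at each fixed time $t$.

\begin{proposition}[Lower bound for Rademacher series]\label{prop:lower}
Let $0<p<2$, $q=\max\{1,p\}$ and $F=\sum_k\eps_kC_k$. Then
\begin{equation}\label{eq:lower}
 \Psi_p(C)\leq\Big(\frac{q+1}2\Big)^{1-p/2}\|F\|_p^p.
\end{equation}
\end{proposition}

\begin{proof}
Put $\theta=2/(q+1)$ and $F_t=\sum_k\eps_kC_k(t)$. For a function
$\kappa$ on $[0,\infty)$, write
\[
 \Delta_t(\kappa)=\E\tr\big[R_t\,\kappa(F_tF_t^*)+S_t\,\kappa(F_t^*F_t)
 -\theta F_t^*F_t\,\kappa(F_t^*F_t)\big].
\]
This is a finite linear combination of values of $\kappa$. Since
$w_u(x)=x-x\cdot uw_u(x)$ and $\E\tr F_t^*F_t=e(t)$,
Lemma~\ref{lem:identity} takes the form
\begin{equation}\label{eq:defect}
 \E\tr\log(1+\theta\lambda F^*F)
 =\int_0^\lambda\big[\theta e(t)+\Delta_t(uw_u)\big]\,dt,
 \qquad u=\theta(\lambda-t).
\end{equation}
The integrand is nonnegative, as is clear from \eqref{eq:identity}.
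We may thus integrate against $\mu_p$ and change the order of
integration. For fixed $t>0$, the measure $\mu_p$ is finite on
$(t,\infty)$ and $0\leq uw_u\leq1$, so the inner integral can be taken
term by term. By \eqref{eq:powers}, this gives
\begin{equation}\label{eq:averaged}
 \theta^{p/2}\|F\|_p^p
 =\int_0^\infty\big[\theta c_p\,t^{-p/2}e(t)+\Delta_t(\kappa_t)\big]\,dt,
\end{equation}
where
\[
 \kappa_t(x)=\int_t^\infty
 \frac{\theta(\lambda-t)x}{1+\theta(\lambda-t)x}\,d\mu_p(\lambda).
\]
Clearly $\kappa_t(0)=0$. For $x>0$, the substitution $v=(\lambda-t)x$
yields
\[
 \kappa_t(x)\,x^{-p/2}=\frac p2\,c_p\int_0^\infty
 \frac{\theta v}{1+\theta v}\,(tx+v)^{-1-p/2}\,dv.
\]
The right side is nonincreasing in $x$. Since $q\geq p$, so is
$\kappa_t(x)x^{-q/2}$. Lemma~\ref{lem:flip}, applied to the family
$C(t)$, gives $\Delta_t(\kappa_t)\geq0$. Now \eqref{eq:averaged} implies
$\theta^{p/2}\|F\|_p^p\geq\theta\,\Psi_p(C)$, which is \eqref{eq:lower}.
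\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
With $q=\max\{1,p\}$, Propositions~\ref{prop:upper}
and~\ref{prop:lower} give
\[
 \|X\|_p^p\leq2^{1-p/2}\Psi_p(C)\leq(q+1)^{1-p/2}\|F\|_p^p.
\]
This proves both inequalities for Rademacher variables.

For the other two sequences it is enough to extend \eqref{eq:lower}.
A Steinhaus sequence $(z_k)$ has the same law as $(\eps_kz_k)$, with
signs independent of $(z_k)$. Condition on $(z_k)$ and apply
\eqref{eq:lower} to $(z_kC_k)$. By Remark~\ref{rem:isometry}, the left
side is still $\Psi_p(C)$. For real Gaussians, replace each $C_k$ by
$N$ copies of $N^{-1/2}C_k$, which again preserves $\Psi_p$. By the
central limit theorem, the resulting Rademacher series converge in law
to the Gaussian series as $N\to\infty$. Their $L_2$ norms are constant,
so their $L_p$ quasi-norms converge for $p<2$.

To see that the constant in \eqref{eq:main} is optimal, take $d=1$,
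$C_1=C_2=1$ and $(x_1,x_2)=(\eps_1,i\eps_2)$. Then $\|X\|_p=\sqrt2$ and
$\|F\|_p=2^{1-1/p}$. Optimality for the other two sequences is shown in
Example~\ref{ex:Clifford}.
\end{proof}

\section{Logarithmic determinants of Gaussian series}

\begin{theorem}\label{thm:gauss}
Let $C_1,\ldots,C_n\in M_d(\C)$, and let
$x_1,\ldots,x_n\in L_2(\mathcal M)$ be orthonormal. Put
$X=\sum_kC_k\otimes x_k$ and $G=\sum_k\gamma_kC_k$. For every
$\lambda>0$,
\begin{equation}\label{eq:logdet}
 \Tr\log(1+2\lambda X^*X)\leq2\,\E\log\det(1+\lambda G^*G).
\end{equation}
Consequently,
\begin{equation}\label{eq:gauss-p}
 \|X\|_p\leq2^{1/p-1/2}\|G\|_p\qquad(0<p<2).
\end{equation}
The first inequality is sharp for each $\lambda$, and the second for
each $p$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:gauss}}
Gaussian integration by parts replaces Lemma~\ref{lem:flip} by an
identity for resolvents.

\begin{lemma}\label{lem:IBP}
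For $u\geq0$, put $P_u=(1+uGG^*)^{-1}$ and $Q_u=(1+uG^*G)^{-1}$. Then
\begin{equation}\label{eq:IBP}
 \E\tr w_u(G^*G)=\sum_k\E\tr\big(C_k^*P_uC_kQ_u\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial_k$ be the Wirtinger derivative with respect to
$\gamma_k$. Then $\partial_kG=C_k$ and $\partial_kG^*=0$, so
\[
 \partial_k(GQ_u)=C_kQ_u-uGQ_uG^*C_kQ_u=P_uC_kQ_u.
\]
We have $\E[\overline{\gamma_k}\varphi]=\E[\partial_k\varphi]$ for
smooth $\varphi$ with bounded first derivatives. Apply this to each
term of $\tr w_u(G^*G)=\sum_k\overline{\gamma_k}\tr(C_k^*GQ_u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Apply Lemma~\ref{lem:identity} with $\theta=1$ to each realization of
$G_t=\sum_k\gamma_kC_k(t)$, and take expectations. Fix $t$, and let
$P_u,Q_u$ be the resolvents associated with $G_t$. Then
$uw_u(G_tG_t^*)=1-P_u$ and $uw_u(G_t^*G_t)=1-Q_u$. Writing $C_k$ for
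$C_k(t)$ and using \eqref{eq:IBP}, we find that the expected integrand
in \eqref{eq:identity} is
\begin{align*}
 &\sum_k\E\tr\big[C_k^*P_uC_kQ_u+C_k^*(1-P_u)C_k+C_k^*C_k(1-Q_u)\big]\\
 &\qquad=e(t)+\sum_k\E\tr\big[C_k^*(1-P_u)C_k(1-Q_u)\big].
\end{align*}
The last sum is nonnegative because $P_u,Q_u\leq1$. Therefore
\[
 \E\log\det(1+\lambda G^*G)\geq\int_0^\lambda e(t)\,dt.
\]
Together with \eqref{eq:upper-log}, this proves \eqref{eq:logdet}.
Integration against $\mu_p$ gives $2^{p/2}\|X\|_p^p\leq2\|G\|_p^p$,
which is \eqref{eq:gauss-p}. Sharpness is shown in
Example~\ref{ex:Clifford}.
\end{proof}

\begin{remark}
Some cases of \eqref{eq:gauss-p} are accessible by earlier methods.
The case $p=1$ follows from \cite{HM} and \eqref{eq:easy}. The range
$4/3\leq p<2$ can be deduced from $\|G\|_4^4=\tr R^2+\tr S^2$ by
interpolation and duality. These arguments do not cover $p<1$ or
$1<p<4/3$.
\end{remark}

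\section{The constant in the Pisier--Ricard inequality}
Let $A_p(\gamma)$ be the best constant in \eqref{eq:NCK} when the signs
are replaced by complex Gaussian variables. The proof below does not
use Theorem~\ref{thm:known}. As in \cite{Pisier,PR,Cadilhac}, the
decomposition has the form $C_k=\alpha T_k+T_k\beta$ with positive
weights $\alpha,\beta$. Here the weights are read off from one
realization of the Gaussian series.

\begin{theorem}\label{thm:CR}
For $0<p\leq1$,
\[
 \sqrt2\leq A_p(\gamma)\leq\sqrt{2/p},\qquad
 2^{1/p-1/2}\leq A_p\leq2^{1/p}p^{-1/2}.
\]
\end{theorem}

\begin{proof}
For $x,y\geq0$, set
\[
 L(x,y)=c_p\int_0^\infty\frac{u^{-p/2}\,du}{(1+ux)(1+uy)}.
\]
Then $L(0,0)=\infty$, and \eqref{eq:powers} gives
$L(x,y)=(x^{p/2}-y^{p/2})/(x-y)$ for $x\neq y$. If $x=me^{\ell}$ and
$y=me^{-\ell}$ with $m,\ell>0$, then
\begin{equation}\label{eq:kernel}
 L(x,y)\big(x^{1-p/2}+y^{1-p/2}\big)
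 =1-\frac{\sinh((1-p)\ell)}{\sinh\ell}\geq p,
\end{equation}
because $\sinh$ is convex on $[0,\infty)$. By symmetry and continuity,
the lower bound $p$ holds for all $(x,y)\neq(0,0)$.

Let $G=\sum_k\gamma_kC_k$, and consider the random variables
\[
 N=\tr|G|^p,\qquad
 W=c_p\int_0^\infty\sum_k\tr\big(C_k^*P_uC_kQ_u\big)\,u^{-p/2}\,du.
\]
By Lemma~\ref{lem:IBP}, \eqref{eq:powers} and Tonelli's theorem,
$\E W=\E N=\|G\|_p^p$. In particular, $W<\infty$ almost surely.

Fix a realization with $W<\infty$. Choose orthonormal eigenbases
$(v_i)$ of $GG^*$ and $(v_j')$ of $G^*G$, with eigenvalues $(a_i)$ and
$(b_j)$, and put $\nu_{ij}=\sum_k|\langle v_i,C_kv_j'\rangle|^2$. Then
$W=\sum_{i,j}\nu_{ij}L(a_i,b_j)$. Hence $\nu_{ij}=0$ whenever
$a_i=b_j=0$. Put $\alpha=(GG^*)^{1-p/2}$ and $\beta=(G^*G)^{1-p/2}$,
and define $T_k$ by
\[
 \langle v_i,T_kv_j'\rangle
 =\frac{\langle v_i,C_kv_j'\rangle}{a_i^{1-p/2}+b_j^{1-p/2}},
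\]
with the convention $0/0=0$. Then $C_k=T_k\beta+\alpha T_k$, and
\eqref{eq:kernel} gives
\begin{equation}\label{eq:T}
 \sum_k\|T_k\beta^{1/2}\|_{S_2}^2+\sum_k\|\alpha^{1/2}T_k\|_{S_2}^2
 =\sum_{i,j}\frac{\nu_{ij}}{a_i^{1-p/2}+b_j^{1-p/2}}\leq\frac Wp.
\end{equation}
Let $1/r=1/p-1/2$, so that
$\|\alpha^{1/2}\|_{S_r}=\|\beta^{1/2}\|_{S_r}=N^{1/r}$.
The block column with entries $T_k\beta$ is the product of the block
column with entries $T_k\beta^{1/2}$ and the matrix $\beta^{1/2}$.
By H\"older's inequality,
\[
 \Big\|\Big(\sum_k(T_k\beta)^*T_k\beta\Big)^{1/2}\Big\|_{S_p}
 \leq N^{1/r}\Big(\sum_k\|T_k\beta^{1/2}\|_{S_2}^2\Big)^{1/2}.
\]
The block row with entries $\alpha T_k$ is estimated in the same way.
Adding the two bounds and using \eqref{eq:T}, we obtain
$\|C\|_{CR_p}\leq(2W/p)^{1/2}N^{1/r}$ almost surely. Raise this to the
power $p$ and take expectations:
\[
 \|C\|_{CR_p}^p\leq(2/p)^{p/2}\,\E\big[W^{p/2}N^{1-p/2}\big]
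 \leq(2/p)^{p/2}\|G\|_p^p.
\]
Thus $A_p(\gamma)\leq\sqrt{2/p}$. Theorem~\ref{thm:main} with
$x_k=\gamma_k$ now gives $A_p\leq\sqrt{2/p}\cdot2^{1/p-1/2}$.

The lower bound for $A_p$ comes from $d=1$ and $C_1=C_2=1$.
Finally, \eqref{eq:easy} gives $K_p(\gamma)\leq2^{1/p-1}A_p(\gamma)$,
while $K_p(\gamma)\geq2^{1/p-1/2}$ by Example~\ref{ex:Clifford} below.
Hence $A_p(\gamma)\geq\sqrt2$.
\end{proof}

\section{Examples and applications}
\subsection{Anticommuting coefficients}
The following example supplies the remaining lower bounds. It is a
variant of the fermionic example of Haagerup and Itoh~\cite{HI}, used
at $p=1$ in \cite{HM}. The Clifford form given here appears in the work
of Bri\"et, Regev and Saket~\cite{BRS}.

\begin{example}\label{ex:Clifford}
Let $U_1,\ldots,U_n$ be anticommuting self-adjoint unitaries in
$M_d(\C)$, with $d=2^n$. Let $(z_k)$ be independent identically
distributed complex random variables with $\E|z_k|^2=1$ and
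$\E z_k^2=0$. Put
\[
 Z_n=\frac1{\sqrt n}\sum_{k=1}^nz_kU_k,\qquad
 \rho_n=\frac1n\sum_{k=1}^n|z_k|^2,\qquad
 \zeta_n=\frac1n\sum_{k=1}^nz_k^2.
\]
Anticommutation gives $Z_n^2=\zeta_nI$ and
$Z_n^*Z_n+Z_nZ_n^*=2\rho_nI$. It follows that
$Z_n^*Z_n(2\rho_nI-Z_n^*Z_n)=|\zeta_n|^2I$. Since
$\tr Z_n^*Z_n=d\rho_n$, the eigenvalues of $Z_n^*Z_n$ are
$\rho_n\pm(\rho_n^2-|\zeta_n|^2)^{1/2}$, each repeated $d/2$ times.
By the law of large numbers they tend almost surely to $2$ and $0$.
They are bounded by the uniformly integrable variables $2\rho_n$.
Consequently, for $0<p<2$ and $\lambda>0$,
\begin{gather}
 d^{-1/p}\|Z_n\|_{S_p}\longrightarrow2^{1/2-1/p}
 \quad\text{in }L_2,\label{eq:limit}\\
 d^{-1}\,\E\log\det(1+\lambda Z_n^*Z_n)
 \longrightarrow\tfrac12\log(1+2\lambda).\label{eq:limit-log}
\end{gather}

If $\xi$ is the Steinhaus or the complex Gaussian sequence, take
$z_k=\xi_k$. If $\xi$ is the Rademacher or the real Gaussian sequence,
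take $z_k=(\xi_{2k-1}+i\xi_{2k})/\sqrt2$. In each case
$Z_n=\sum_{k=1}^m\xi_kC_k$, where $m\in\{n,2n\}$ and every
$\sqrt m\,C_k$ is unitary. Partition $[0,1]$ into intervals
$I_1,\ldots,I_m$ of equal length, and put $x_k=\sqrt m\,1_{I_k}$.
Then $(x_k)$ is orthonormal and $X=\sum_kC_k\otimes x_k$ is unitary, so
\[
 \|X\|_p=d^{1/p}=\Big(\sum_k\|C_k\|_{S_p}^2\Big)^{1/2},\qquad
 \Tr\log(1+2\lambda X^*X)=d\log(1+2\lambda).
\]
By \eqref{eq:limit}, $K_p(\xi)\geq2^{1/p-1/2}$ for all four sequences
and all $0<p<2$. By \eqref{eq:limit-log}, the ratio of the two sides of
\eqref{eq:logdet} tends to one.
\end{example}

\subsection{Cotype constants}
For each of the four sequences $\xi$, let $\mathcal C_p(\xi)$ be the
cotype $2$ constant of the complex Schatten class $S_p$ with respect
to $\xi$. It is the least constant such that
\[
 \Big(\sum_k\|C_k\|_{S_p}^2\Big)^{1/2}
 \leq\mathcal C_p(\xi)
 \Big(\E\Big\|\sum_k\xi_kC_k\Big\|_{S_p}^2\Big)^{1/2}
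\]
for every finite family in $S_p$.

\begin{corollary}\label{cor:cotype}
If $0<p\leq1$, then $\mathcal C_p(\xi)=2^{1/p-1/2}$ for all four
sequences. If $1<p<2$, then $\mathcal C_p(\gamma)=2^{1/p-1/2}$, and the
other three sequences satisfy
\[
 2^{1/p-1/2}\leq\mathcal C_p(\xi)\leq(p+1)^{1/p-1/2}
 <1.044\cdot2^{1/p-1/2}.
\]
\end{corollary}

\begin{proof}
By density, it suffices to consider nonzero matrices $C_k\in M_d(\C)$.
Let $\sigma^2=\sum_k\|C_k\|_{S_p}^2$, and partition $[0,1]$ into
intervals $I_k$ of length $\|C_k\|_{S_p}^2/\sigma^2$. The functions
$x_k=|I_k|^{-1/2}1_{I_k}$ are orthonormal, and
$\|\sum_kC_k\otimes x_k\|_p=\sigma$. Since $p<2$, it follows that
$\mathcal C_p(\xi)\leq K_p(\xi)$. Theorems~\ref{thm:main}
and~\ref{thm:gauss} give the upper bounds, and
Example~\ref{ex:Clifford} gives the lower bounds. For the numerical
estimate, note that
\[
 \Big(\frac1p-\frac12\Big)\log\frac{p+1}2
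 \leq\frac{(2-p)(p-1)}{4p}\leq\frac{3-2\sqrt2}4<\log1.044.
 \qedhere
\]
\end{proof}

For $1<p<2$, the optimal uniform convexity inequality of Ball, Carlen
and Lieb~\cite{BCL} gives $\mathcal C_p(\eps)\leq(p-1)^{-1/2}$.
The bound $(p+1)^{1/p-1/2}$ is smaller throughout this range, since
$\frac{2-p}p\log(p+1)<2-p<-\log(p-1)$.

\subsection{Noncommutative rank}
The noncommutative rank of $C\in M_d(\C)^n$ can be defined by
\[
 \ncrk(C)=\sup_{N\geq1}\ \max_{T_1,\ldots,T_n\in M_N(\C)}
 \frac1N\rank\sum_kC_k\otimes T_k;
\]
see \cite{DM}. Fortin and Reutenauer~\cite{FR} proved that some linear
combination of the $C_k$ has rank at least $\frac12\ncrk(C)$, and
Derksen and Makam~\cite{DM} showed that the factor $\frac12$ cannot be
improved. The same bound holds on average over choices of signs.

\begin{corollary}
For all $C_1,\ldots,C_n\in M_d(\C)$,
\[
 \E\rank\sum_k\eps_kC_k\geq\tfrac12\ncrk(C).
\]
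Equality holds for $d=1$ and $C=(1,1)$.
\end{corollary}

\begin{proof}
Fix $N$, and let $x_1,\ldots,x_n$ be independent $N\times N$ matrices
with independent complex Gaussian entries of variance $1/N$. They are
orthonormal for $\tau=N^{-1}\E\tr$. Almost surely,
$X=\sum_kC_k\otimes x_k$ has the largest rank possible for this $N$,
since the exceptional set is contained in the zero set of a nonzero
polynomial. Let $p\downarrow0$ in the inequality
$\|X\|_p^p\leq2^{1-p/2}\|\sum_k\eps_kC_k\|_p^p$. By dominated
convergence, $N^{-1}\E\rank X\leq2\,\E\rank\sum_k\eps_kC_k$.
Take the supremum over $N$.
\end{proof}

\section{Two open questions}\label{sec:questions}
Theorem~\ref{thm:CR} identifies the exponential order of $A_p$ as
$p\to0$, but leaves a factor $\sqrt{2/p}$ between the two bounds.
At $p=1$, both lower bounds in that theorem are the true values
\cite{HM,CLM}.

\begin{question}
Is $A_p=2^{1/p-1/2}$, and is $A_p(\gamma)=\sqrt2$, for every $0<p<1$?
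\end{question}

For $p>1$, the factor $p+1$ in Theorem~\ref{thm:main} comes from
Lemma~\ref{lem:flip}. The constant in that lemma is optimal, because a
standard real Gaussian variable satisfies $\E|g|^{q+2}=(q+1)\E|g|^q$.
An additional argument would therefore be needed to answer the
following question affirmatively.

\begin{question}
For $1<p<2$, is $K_p(\eps)$ equal to Haagerup's best constant in the
scalar Khintchine inequality?
\end{question}

\end{document}
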